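\documentclass{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem*{introtheorem}{Main Theorem}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\h}{\mathfrak h}

\begin{document}

\title[Subgroups of hyperbolic RACGs]{Hyperbolic special groups that lie in no hyperbolic right-angled Coxeter group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct closed hyperbolic $3$-manifolds whose fundamental groups are compact special, and are quasiconvex in right-angled Coxeter groups (RACGs), but embed in no hyperbolic RACG, even as non-quasiconvex subgroups. Covers of bounded degree do not repair the failure. The proof has two parts. A Stallings-like construction gives infinitely many such special manifolds of bounded volume. A compactness theorem, valid for all hyperbolic RACGs at once, shows that hyperbolic RACGs contain the fundamental groups of only finitely many closed orientable hyperbolic $3$-manifolds of bounded volume. We also give $2$-dimensional examples.
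\end{abstract}

\maketitle

\section{Introduction}

The \textit{right-angled Coxeter group} (RACG) $W_\Gamma$ of a finite simplicial graph $\Gamma$ has an involutive generator for each vertex and a commutation relation for each edge. It is hyperbolic exactly when $\Gamma$ has no induced $4$-cycle \cite{Moussong}. Quasiconvexity in $W_\Gamma$ always refers to these generators. A group is \textit{compact special} if it is the fundamental group of a compact special cube complex in the sense of Haglund and Wise \cite{HW}.

By \cite{Agol, HW}, every cubulated hyperbolic group has a finite-index subgroup that is quasiconvex in a RACG. The RACG produced by that argument need not be hyperbolic. Dani and Levcovitz \cite{DL2} showed how to pass from a finitely generated subgroup $H$ of any RACG to a subgroup $\overline H$ of a hyperbolic RACG while preserving quasiconvexity or its failure. Their procedure changes the isomorphism type of $H$. It is natural to ask whether this is necessary: if a hyperbolic group embeds in some RACG, does it embed in a hyperbolic one? We show that it need not.

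\begin{introtheorem}[Theorems \ref{thm:finite} and \ref{thm:manifolds}]
There is a sequence of closed orientable hyperbolic $3$-manifolds $M_k$ of bounded volume with the following properties.
\begin{enumerate}
\item Each $\pi_1(M_k)$ is compact special and is a quasiconvex subgroup of a RACG.
\item Given $d$, for all large $k$ no subgroup of index at most $d$ in $\pi_1(M_k)$ embeds in a hyperbolic RACG.
\end{enumerate}
Moreover, for each $V$, only finitely many closed orientable hyperbolic $3$-manifolds of volume at most $V$ have a fundamental group that embeds in a hyperbolic RACG.
\end{introtheorem}

The negative statements put no bound on the rank or dimension of the target, and they allow arbitrarily distorted embeddings. We know of no earlier example of a hyperbolic subgroup of a RACG that embeds in no hyperbolic RACG. We do \textit{not} settle the virtual form of the question, which asks whether every cubulated hyperbolic group has some finite-index subgroup inside a hyperbolic RACG. The theorem shows that the index in any positive answer is unbounded, even for groups that are already compact special.

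Both halves of the proof concern roots. Let $G$ be a torsion-free group that is rigid in the sense of Section~\ref{sec:trees}. We prove that an element of $G$ cannot acquire roots of arbitrarily large order under embeddings of $G$ in hyperbolic RACGs, however the target varies. The same holds along sequences of homomorphisms with torsion-free images that are injective in the limit (Theorem~\ref{thm:roots}). Arbitrary RACGs satisfy no such bound. For every infinite cyclic cover $L$ of a finite connected simplicial graph with an edge, we embed the whole group $W_L\rtimes\Z$ quasiconvexly in a RACG (Theorem~\ref{thm:periodic}). The generator of $\Z$ acts by translating a very wide strip, and this width leaves room for high roots.

Hyperbolicity of the ambient RACG is a useful hypothesis. For example, Danciger, Gu\'eritaud and Kassel \cite{DGK} construct Anosov representations of hyperbolic RACGs. To treat all cubulated hyperbolic groups, Douba, Fl\'echelles, Weisman and Zhu \cite{DFWZ} work with subgroups of RACGs that need not be hyperbolic.

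Our embedding is certified by a finite completion, in the sense of \cite{DL1, DL2}. The strip is the set of prefixes of a periodic heap of pieces \cite{Viennot} over the complement of a path. Complements of trees were used for other embedding problems by Kim and Koberda \cite{KK}. The metric of Section~\ref{sec:uniform} is the $\ell^\infty$ metric, and the link between its hyperbolicity and grids of hyperplanes is due to Genevois \cite{Genevois}. We prove the case we need, since the constants must be universal. The passage to an $\mathbb R$-tree is the method of Bestvina and Paulin \cite{Bestvina, Paulin}.

\subsection{Applications}
The manifolds $M_k$ are Dehn fillings of one cusped manifold. Agol's theorem \cite{Agol} says that they have special finite covers, while our construction shows that no cover is needed. Thus closed hyperbolic $3$-manifolds with compact special fundamental group can have bounded volume and arbitrarily short geodesics.

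In Theorem~\ref{thm:2d} we obtain groups of cohomological dimension $2$ with properties (1) and (2). Each of them is abstractly commensurable with a hyperbolic RACG.

\section{Background}

\subsection{Davis complexes}
We refer to \cite{Davis} for the facts in this subsection. The \textit{Davis complex} $\Sigma_\Gamma$ is a CAT(0) cube complex whose $1$-skeleton is the Cayley graph of $W_\Gamma$. All edges dual to a hyperplane have the same label, called its \textit{type}. The action of $W_\Gamma$ preserves types, and distinct hyperplanes of the same type are disjoint. Each hyperplane $A$ is the fixed set of a reflection $r_A$, and $gr_Ag^{-1}=r_{gA}$. If $A$ and $B$ cross, then $r_A$ and $r_B$ commute. If they are disjoint, then $r_Ar_B$ has infinite order.

The commutator subgroup of $W_\Gamma$ is the kernel of the natural map to $(\Z/2)^{V(\Gamma)}$. It acts freely on $\Sigma_\Gamma$ with special quotient, and specialness pulls back under local isometries \cite{HW}. This gives:

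\begin{lemma}\label{lem:special}
A subgroup of $[W_\Gamma,W_\Gamma]$ that acts cocompactly on a convex subcomplex of $\Sigma_\Gamma$ is compact special.
\end{lemma}

We also write $W_L$ for the group defined by the same kind of presentation when the graph $L$ is infinite. The term RACG is reserved for finite graphs.

\subsection{Folded graphs}
Let $\Omega$ be a graph with edges labeled by vertices of $\Gamma$. It is \textit{folded} if no vertex meets two edges with the same label. It is \textit{square-full} if, whenever $s,t$ are adjacent in $\Gamma$ and a path has label $st$, some path with the same endpoints has label $ts$. The next lemma is the basic mechanism behind the completions of \cite{DL1}.

\begin{lemma}\label{lem:folded}
Let $\Omega$ be connected, folded and square-full. Every label-preserving graph map $F$ from $\Omega$ to the Cayley graph of $W_\Gamma$ is injective, and its image contains every geodesic between two of its vertices.
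\end{lemma}

\begin{proof}
Take vertices $x,y$ and a path from $x$ to $y$ with label $w$. Let $w'$ be any reduced word for $F(x)^{-1}F(y)$. By Tits' theorem \cite[Theorem 3.4.2]{Davis}, one can turn $w$ into $w'$ by interchanging consecutive commuting letters and deleting subwords $ss$. The hypotheses let us perform both moves on the path without changing its endpoints. So $w'$ labels a path from $x$ to $y$. This proves the claim about geodesics. If $F(x)=F(y)$, then $w'$ is empty and $x=y$.
\end{proof}

\subsection{Rigid groups}\label{sec:trees}
We call a group \textit{rigid} if it is finitely presented, its abelian subgroups are finitely generated, and it has no nontrivial splitting over a virtually solvable subgroup.

An action on an $\mathbb R$-tree is \textit{stable} if each nondegenerate arc contains a nondegenerate subarc all of whose nondegenerate subarcs have the same pointwise stabilizer. Bestvina and Feighn \cite[Theorem 9.5]{BF} proved that a finitely presented group with a nontrivial, minimal, stable action on an $\mathbb R$-tree splits over a subgroup of the form $E$-by-(virtually abelian), where $E$ fixes an arc.

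\begin{lemma}\label{lem:rigid}
An isometric action of a rigid group on an $\mathbb R$-tree with abelian arc stabilizers has a global fixed point.
\end{lemma}

\begin{proof}
Otherwise we may pass to the minimal invariant subtree. Ascending chains of abelian subgroups terminate, because their unions are finitely generated. So the action is stable, and the theorem just quoted gives a splitting over a virtually solvable subgroup.
\end{proof}

The fundamental group of an orientable finite-volume hyperbolic $3$-manifold is rigid. Indeed, its virtually solvable subgroups are free abelian of rank at most $2$. A splitting over one of them would give an essential sphere, disk, annulus or torus \cite[Proposition 2.3.1]{CS}.

\subsection{Dehn filling}
We use the following results of Thurston and J\o rgensen; see \cite[Chapter 5]{Thurston} or \cite[Chapter E]{BP}. All manifolds here are orientable. Let $N$ be a cusped hyperbolic $3$-manifold of finite volume. A sequence of closed Dehn fillings $M_k$ of $N$ is \textit{long} if, on each cusp, every slope is used only finitely often.

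\begin{thm}\label{thm:JT}
\begin{enumerate}
\item Let $M_k$ be a long sequence of fillings of $N$. For large $k$, the manifold $M_k$ is hyperbolic and has smaller volume than $N$. The lengths of the core geodesics tend to $0$. After conjugation, the representations $\pi_1(N)\to\pi_1(M_k)<\mathrm{PSL}_2(\mathbb C)$ converge to the holonomy of $N$.
\item Every sequence of distinct closed hyperbolic $3$-manifolds of bounded volume has a subsequence that is a long sequence of fillings of some $N$.
\end{enumerate}
\end{thm}

\section{Periodic graphs}

Let $\Lambda$ be a finite connected simplicial graph with edges $e_1,\dots,e_r$, where $r\ge1$. Orient the edges and choose integers $a_1,\dots,a_r$. These data define a graph $L$ with vertex set $V(\Lambda)\times\Z$: if $e_p$ runs from $u$ to $v$, then $(u,m)$ is joined to $(v,m+a_p)$ for every $m$. Every regular cover of $\Lambda$ with group $\Z$, connected or not, has this form. Put
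\[ G_L=W_L\rtimes\langle z\rangle, \qquad z\,(v,m)\,z^{-1}=(v,m+1).\]
Let $H_L$ be the kernel of the map $G_L\to(\Z/2)^{V(\Lambda)}$ that kills $z$ and sends $(v,m)$ to the basis vector indexed by $v$. Its index depends only on $\Lambda$.

\begin{thm}\label{thm:periodic}
The groups $G_L$ and $H_L$ are isomorphic to quasiconvex subgroups of a RACG, and $H_L$ is compact special.
\end{thm}

We first describe the strip. Fix $n\ge2$. Let $C$ be the graph with vertices $c_1,\dots,c_n$ in which $c_i$ and $c_j$ are adjacent when $|i-j|\ge2$, and let $\zeta=c_1c_2\cdots c_n\in W_C$. Define
\[ P=\{f\colon\{1,\dots,n\}\to\Z \mid f(i)-f(i+1)\in\{0,1\}\text{ for all } i<n\}.\]
Let $\delta_i$ be the indicator function of $i$. When $f$ and $f+\delta_i$ both lie in $P$, join them by an edge labeled $c_i$.

\begin{lemma}\label{lem:strip}
\begin{enumerate}
\item The graph $P$ is folded and square-full.
\item Any $f,f'\in P$ are joined by a path that uses only labels $c_i$ with $f(i)\ne f'(i)$.
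\item There is a label-preserving map $\gamma$ from $P$ to the Cayley graph of $W_C$ such that $\gamma(0)=1$ and $\gamma(f+1)=\zeta\gamma(f)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The value at a neighbor of $i$ allows only two values at $i$. So $f+\delta_i$ and $f-\delta_i$ cannot both lie in $P$. If $|i-j|\ge2$, no defining condition of $P$ involves both $i$ and $j$, so changes at $i$ and $j$ can be made in either order.

(2) The pointwise minimum of $f$ and $f'$ lies in $P$, so we may assume $f\le f'$ and $f\neq f'$. Among the indices with $f(i)<f'(i)$, choose the one for which $(f(i),i)$ is lexicographically least. If $i>1$ and $f(i-1)=f(i)$, then minimality gives $f'(i-1)=f(i-1)<f'(i)$, which is impossible. If $i<n$ and $f(i+1)=f(i)-1$, then minimality gives $f'(i+1)=f(i+1)\le f'(i)-2$, which is also impossible. Hence $f+\delta_i\in P$, and we conclude by induction on $\sum_j (f'(j)-f(j))$.

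(3) For $t\in\Z$, let $n_t$ be the number of indices $i$ with $f(i)\ge t$. Choose $b\le\min f$ and set
\[\gamma(f)=\zeta^{b}\prod_{t>b}(c_1c_2\cdots c_{n_t}),\]
with the factors in increasing order of $t$. This does not depend on $b$, and it satisfies the two identities. Suppose $f+\delta_i\in P$. Replacing $f$ by $f+\delta_i$ appends $c_i$ to the factor with $t=f(i)+1$. The later factors involve only letters $c_j$ with $j\le i-2$, and these commute with $c_i$. Thus $\gamma(f+\delta_i)=\gamma(f)c_i$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:periodic}]
Choose a positive integer $A$ with $A\ge 2|a_p|$ for all $p$. Take $n=8Ar$, and reserve the index $i_p=8Ap$ for the edge $e_p$. For any integers $b,\varepsilon_1,\dots,\varepsilon_r$ with $|\varepsilon_p|\le 2A$, there is $f\in P$ with
\begin{equation}\label{eq:extend}
f(i_p)=b-4Ap+\varepsilon_p \qquad (1\le p\le r).
\end{equation}
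Indeed, the prescribed drop from $i_p$ to $i_{p+1}$ lies between $0$ and $8A=i_{p+1}-i_p$.

If $v$ is an endpoint of $e_p$, let $\varepsilon(v,p)$ be $2a_p$ when $v$ is the initial vertex and $0$ when it is the terminal vertex. To a vertex $x=(v,m)$ of $L$ we associate the set
\[P_x=\{f\in P\mid f(i_p)=2m-4Ap+\varepsilon(v,p)\text{ whenever } v\in e_p\}.\]
It is nonempty by \eqref{eq:extend}. For fixed $v$ the sets $P_{(v,m)}$ are pairwise disjoint, and $P_{(v,m+1)}=P_{(v,m)}+2$.

Suppose that $e_p$ runs from $u$ to $v$, and let $x=(u,m)$ and $y=(v,m')$. We claim that
\begin{equation}\label{eq:meet}
P_x\cap P_y\ne\emptyset \iff x \text{ and } y \text{ are adjacent in } L.
\end{equation}
As $\Lambda$ is simplicial, $i_p$ is the only index constrained by both sets. The two values required there agree exactly when $m'=m+a_p$. In that case all the required values have the form \eqref{eq:extend} with $b=2m$, so they are attained by a single $f\in P$. This proves the claim.

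Form $\Gamma$ from the disjoint union of $\Lambda$ and $C$ by joining $v\in V(\Lambda)$ to every $c_i$ other than the $c_{i_p}$ with $v\in e_p$. For $x=(v,m)$ and $f\in P_x$, put
\[\iota(x)=\gamma(f)\,v\,\gamma(f)^{-1},\qquad \iota(z)=\zeta^2 .\]
By Lemma~\ref{lem:strip}(2), two elements of $P_x$ are joined by a path whose labels commute with $v$. So $\iota(x)$ does not depend on $f$. If $x$ and $y$ are adjacent, \eqref{eq:meet} lets us use the same $f$ for both, so $\iota(x)$ and $\iota(y)$ commute. Lemma~\ref{lem:strip}(3) gives $\zeta^2\iota(v,m)\zeta^{-2}=\iota(v,m+1)$. We therefore have a homomorphism $\iota\colon G_L\to W_\Gamma$.

Let $\Omega$ be the graph with vertex set $W_L\times P$ and with two kinds of edges. Each $\{w\}\times P$ is a copy of the labeled graph $P$. For each $x=(v,m)$ and $f\in P_x$, an edge labeled $v$ joins $(w,f)$ to $(wx,f)$. The graph $\Omega$ is connected, since $P$ is connected and every $P_x$ is nonempty. It is folded, by Lemma~\ref{lem:strip}(1) and the disjointness of the sets $P_{(v,m)}$ for fixed $v$.

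We check that $\Omega$ is square-full. For two labels in $C$, this is Lemma~\ref{lem:strip}(1). If $v$ is adjacent to $c_i$, then changing $f(i)$ does not affect membership in $P_{(v,m)}$, so the two steps can be interchanged. Finally, let $u,v$ be adjacent in $\Lambda$. A path labeled $uv$ has vertices $(w,f)$, $(wx,f)$, $(wxy,f)$ with $f\in P_x\cap P_y$. By \eqref{eq:meet} we have $xy=yx$, so the path through $(wy,f)$ has the same endpoints and has label $vu$.

The map $F(w,f)=\iota(w)\gamma(f)$ preserves labels. By Lemma~\ref{lem:folded}, it is injective and its image spans a convex subcomplex $Y\subset\Sigma_\Gamma$ containing $1$. Since $\iota(wz^j)=F(w,2j)$, where $2j$ is a constant function, $\iota$ is injective. Also
\[\iota(w')F(w,f)=F(w'w,f), \qquad \iota(z)F(w,f)=F(zwz^{-1},f+2).\]
So $\iota(G_L)$ preserves $Y$ and has $2^n$ orbits of vertices there. It follows that $\iota(G_L)$ and its finite-index subgroup $\iota(H_L)$ act cocompactly on $Y$ and are quasiconvex.

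In the abelianization of $W_\Gamma$, the element $\iota(z)$ is trivial and $\iota(v,m)$ equals $v$. Hence $\iota(H_L)<[W_\Gamma,W_\Gamma]$, and Lemma~\ref{lem:special} applies.
\end{proof}

\section{Roots in hyperbolic RACGs}\label{sec:uniform}

In the next four lemmas, $W$ is a hyperbolic RACG and $\Sigma$ is its Davis complex. None of the constants depends on $W$.

\begin{lemma}\label{lem:grid}
Let $A$ and $A'$ be disjoint hyperplanes. An element of $W$ that preserves each of them has finite order. No two disjoint hyperplanes both cross $A$ and $A'$.
\end{lemma}

\begin{proof}
If $g$ preserves $A$ and $A'$, it commutes with $r_A$ and with the infinite-order element $r_Ar_{A'}$. Conjugation by $r_A$ inverts $r_Ar_{A'}$, so $\langle g\rangle\cap\langle r_Ar_{A'}\rangle$ is trivial. As $W$ contains no $\Z^2$, the order of $g$ is finite. If disjoint hyperplanes $B,B'$ both crossed $A$ and $A'$, then $r_Br_{B'}$ would be such an element of infinite order.
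\end{proof}

For vertices $x,y$ of $\Sigma$, a \textit{chain} from $x$ to $y$ is a set of pairwise disjoint hyperplanes that separate $x$ from $y$. It is ordered by inclusion of the halfspaces containing $x$. Let $d(x,y)$ be the largest size of such a chain. This is a $W$-invariant metric.

\begin{lemma}\label{lem:hyp}
The metric $d$ is the path metric of a graph $X$ with the same vertices as $\Sigma$. For all vertices $a,b,c,e$,
\[d(a,c)+d(b,e)\le\max\{d(a,b)+d(c,e),\ d(a,e)+d(b,c)\}+5.\]
\end{lemma}

\begin{proof}
Join two distinct vertices in $X$ when they lie in a common cube. Such vertices are at distance $1$. Given $x\ne y$, the edges at $x$ whose hyperplanes separate $x$ from $y$ span a cube. Let $x'$ be the vertex of this cube opposite to $x$. A hyperplane that separates $x'$ from $y$ also separates $x$ from $y$, and it is not dual to an edge at $x$. It is therefore separated from $x$ by another hyperplane. So every chain from $x'$ to $y$ extends to a longer chain from $x$ to $y$, and $d(x',y)\le d(x,y)-1$. The first claim follows by induction.

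Choose largest chains $\mathcal A$ from $a$ to $c$ and $\mathcal B$ from $b$ to $e$. Each of their hyperplanes either cuts off one of the four points or induces one of the partitions $ab|ce$ and $ae|bc$. Hyperplanes inducing these two different partitions cross, so neither chain contains both kinds. If the two chains contain different kinds, then by Lemma~\ref{lem:grid} one of those kinds occurs only once. After discarding at most one hyperplane, and possibly interchanging $b$ and $e$, we may assume that $ae|bc$ does not occur.

Let $\mathcal A_c\subset\mathcal A$ consist of the hyperplanes that cut off $c$, and let $\mathcal B_e\subset\mathcal B$ consist of those that cut off $e$. All hyperplanes of $\mathcal A\setminus\mathcal A_c$ and of $\mathcal B_e$ separate $a$ from $e$. Take $A$ in the first set and $B$ in the second. The points $a,c,e$ occupy three of the four quadrants they define. So $A$ crosses $B$ exactly when the $a$-side of $A$ meets the $e$-side of $B$. This condition persists if $A$ is replaced by a later member of its set, or $B$ by an earlier one. By Lemma~\ref{lem:grid}, no crossings remain once we remove the last member of $\mathcal A\setminus\mathcal A_c$ and the first member of $\mathcal B_e$. Hence
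\[d(a,e)\ge|\mathcal A\setminus\mathcal A_c|+|\mathcal B_e|-2.\]
Symmetrically, $d(b,c)\ge|\mathcal B\setminus\mathcal B_e|+|\mathcal A_c|-2$. Adding these inequalities and counting the discarded hyperplane finishes the proof.
\end{proof}

Let $\|g\|=\lim_m d(x,g^mx)/m$. Then $\|g^m\|=|m|\,\|g\|$, and $\|g\|\le d(x,gx)$ for every vertex $x$.

\begin{lemma}\label{lem:length}
If $g\in W$ has infinite order, then $\|g\|\ge1$.
\end{lemma}

\begin{proof}
The element $g$ has an axis in the CAT(0) space $\Sigma$, and this axis crosses some hyperplane $A$ at a single point. The hyperplanes $g^iA$ cross the axis at distinct points. They are therefore distinct, and having the same type they are disjoint. Take a point $p$ of the axis on none of them, and a vertex $x$ of a cube $Q$ containing $p$. Exactly $m$ of the $g^iA$ separate $p$ from $g^mp$. At most one of these meets $Q$, and at most one meets $g^mQ$. So $d(x,g^mx)\ge m-2$.
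\end{proof}

\begin{lemma}\label{lem:commute}
Let $g$ and $h$ lie in a torsion-free subgroup of $W$, and let $r\ge0$ be an integer. Suppose that each of $g,h$ moves each of two vertices $x,y$ by at most $r$, and that $d(x,y)\ge4r+2$. Then $gh=hg$.
\end{lemma}

\begin{proof}
Let $A_1,\dots,A_{4r+2}$ be a chain from $x$ to $y$. Fix $j\in\{2r+1,2r+2\}$, and let $\h$ be the side of $A_j$ containing $x$. Let $\mathcal H$ be the set of halfspaces that contain $x$ but not $y$ and whose hyperplanes have the type of $A_j$. This set is totally ordered by inclusion. Write $\nu(\mathfrak k)$ for the position of $\mathfrak k$ in the order.

Let $s\in\{g,h,gh,hg\}$, so that $s$ moves $x$ and $y$ by at most $2r$. If $x\notin s\h$, then $sA_1,\dots,sA_j$ separate $sx$ from $x$. If $y\in s\h$, then $sA_j,\dots,sA_{4r+2}$ separate $y$ from $sy$. Both chains have more than $2r$ members, so neither case occurs. Thus $s\h\in\mathcal H$.

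For $\mathfrak k\subset\mathfrak k'$ in $\mathcal H$, the difference $\nu(\mathfrak k')-\nu(\mathfrak k)$ counts all halfspaces $\mathfrak l$ of the given type with $\mathfrak k\subsetneq\mathfrak l\subset\mathfrak k'$. It is therefore preserved by any element of $W$ that keeps both halfspaces in $\mathcal H$. Applying this to $g$ and to $h$ gives
\[\nu(gh\h)-\nu(g\h)=\nu(h\h)-\nu(\h),\qquad \nu(hg\h)-\nu(h\h)=\nu(g\h)-\nu(\h).\]
Hence $gh\h=hg\h$. So $(hg)^{-1}gh$ preserves both $A_{2r+1}$ and $A_{2r+2}$. It has finite order by Lemma~\ref{lem:grid}, and is therefore trivial.
\end{proof}

\begin{thm}\label{thm:roots}
Let $G$ be a rigid group with a finite generating set $S$. Let $\rho_k\colon G\to W_k$ be homomorphisms to hyperbolic RACGs, with torsion-free images. Suppose that each $g\ne1$ satisfies $\rho_k(g)\ne1$ for all large $k$. Then there is a constant $K$ such that, for all $k$, all $g\in G$ and all $w\in W_k$,
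\[\rho_k(g)=w^m\ne1\quad\Longrightarrow\quad |m|\le K\,|g|_S .\]
\end{thm}

\begin{proof}
Let $X_k$ be the graph that Lemma~\ref{lem:hyp} associates to $W_k$. Let $\lambda_k$ be the minimum over its vertices $x$ of $\max_{s\in S}d(x,\rho_k(s)x)$, and let $x_k$ attain the minimum. If $\rho_k(g)=w^m\ne1$, then $w$ has infinite order, and Lemma~\ref{lem:length} gives
\[|m|\le\|\rho_k(g)\|\le\lambda_k|g|_S.\]
So it suffices to show that $\lambda_k$ is bounded.

If not, pass to a subsequence with $\lambda_k\to\infty$. Let $T$ be the limit of the pointed spaces $(X_k,d/\lambda_k,x_k)$ along a nonprincipal ultrafilter. By Lemma~\ref{lem:hyp}, $T$ is geodesic and $0$-hyperbolic, so it is an $\mathbb R$-tree. The group $G$ acts on $T$ by isometries. By the definition of $\lambda_k$, each point is moved at least $1$ by some generator.

Suppose that $g,h\in G$ fix two distinct points of $T$, represented by sequences of vertices $p_k$ and $q_k$. Along the ultrafilter, $\rho_k(g)$ and $\rho_k(h)$ move these vertices by $o(\lambda_k)$, while $d(p_k,q_k)/\lambda_k$ has a positive limit. By Lemma~\ref{lem:commute}, $\rho_k([g,h])=1$ for infinitely many $k$, and so $[g,h]=1$. The action thus has abelian arc stabilizers and no global fixed point. This contradicts Lemma~\ref{lem:rigid}.
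\end{proof}

\section{Hyperbolic $3$-manifolds}

\begin{thm}\label{thm:finite}
For each $V$, only finitely many closed orientable hyperbolic $3$-manifolds of volume at most $V$ have a fundamental group that embeds in a hyperbolic RACG.
\end{thm}

\begin{proof}
Otherwise Theorem~\ref{thm:JT}(2) gives a long sequence $M_k$ of hyperbolic fillings of a cusped manifold $N$, with embeddings of the groups $\pi_1(M_k)$ in hyperbolic RACGs $W_k$. Let $\rho_k\colon\pi_1(N)\to W_k$ be the composite maps. Their images are torsion-free. By the convergence in Theorem~\ref{thm:JT}(1), each nontrivial element of $\pi_1(N)$ has nontrivial image for all large $k$. Since $\pi_1(N)$ is rigid, Theorem~\ref{thm:roots} applies.

Let $x,y$ be a basis for a cusp subgroup, and let $x^{p_k}y^{q_k}$ be the slope filled in $M_k$. The image of this subgroup has a generator $w_k$ with $\rho_k(x)=w_k^{q_k}$ and $\rho_k(y)=w_k^{-p_k}$. Theorem~\ref{thm:roots} bounds $|p_k|$ and $|q_k|$ for all large $k$. This is impossible for a long sequence.
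\end{proof}

\begin{thm}\label{thm:manifolds}
There is a cusped orientable hyperbolic $3$-manifold $N$ of finite volume with a long sequence of fillings $M_k$ that satisfies (1) and (2) of the Main Theorem.
\end{thm}

\begin{proof}
Let $\widetilde\Lambda$ be the $1$-skeleton of the tiling of $\mathbb C$ by unit equilateral triangles, with vertex set the lattice $E=\Z[e^{\pi i/3}]$. In the upper half-space model of $\mathbb H^3$, take the hemisphere of radius $1/\sqrt2$ centered at each point of $E$. Hemispheres at adjacent vertices are orthogonal. Non-adjacent vertices are at distance at least $\sqrt3>\sqrt2$, so their hemispheres are disjoint. The region $R$ above all the hemispheres is thus a right-angled polyhedron, and by Poincar\'e's theorem its reflection group is $W_{\widetilde\Lambda}$.

Let $B=3E\cong\Z^2$ act by translations. The quotient $\Lambda=\widetilde\Lambda/B$ is a simplicial graph with $9$ vertices. The group $G_\infty=W_{\widetilde\Lambda}\rtimes B$ is discrete, with quotient $R/B$. The triangles have circumradius $1/\sqrt3<1/\sqrt2$, so the open disks under the hemispheres cover $\mathbb C$. Hence $R/B$ has finite volume and exactly one cusp, whose group is $B$.

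Let $\Pi$ be the kernel of the map $G_\infty\to(\Z/2)^{V(\Lambda)}$ that kills $B$ and sends each vertex of $\widetilde\Lambda$ to its image in $\Lambda$. A nontrivial element of finite order in $G_\infty$ is conjugate to a product of distinct, pairwise adjacent vertices, so it is not in $\Pi$. Elements of $\Pi$ involve an even number of reflections. Thus $N=\mathbb H^3/\Pi$ is an orientable manifold of finite volume, and its cusp subgroups are the $G_\infty$-conjugates of $B$.

For a primitive element $\mu\in B$, the $G_\infty$-conjugates of $\mu$ determine one slope on each cusp of $N$. Let $M(\mu)$ be the resulting filling. The graph $L=\widetilde\Lambda/\langle\mu\rangle$ covers $\Lambda$ with group $B/\langle\mu\rangle\cong\Z$. Comparing presentations gives
\[G_\infty/\langle\!\langle\mu\rangle\!\rangle=G_L,\qquad \pi_1(M(\mu))=\Pi/\langle\!\langle\mu\rangle\!\rangle=H_L,\]
where the normal closure is taken in $G_\infty$. By Theorem~\ref{thm:periodic}, $\pi_1(M(\mu))$ is compact special and is quasiconvex in a RACG.

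Choose distinct primitive elements $\mu_k$ and put $M_k=M(\mu_k)$. This sequence is long. After discarding finitely many terms, the $M_k$ are hyperbolic of volume less than $\operatorname{vol}(N)$, and the lengths $\ell_k$ of their shortest closed geodesics tend to $0$. A cover of $M_k$ of degree at most $d$ has volume less than $d\operatorname{vol}(N)$ and has a closed geodesic of length at most $d\ell_k$. For large $k$, it is therefore not among the finitely many manifolds allowed by Theorem~\ref{thm:finite}. This proves (2).
\end{proof}

\section{Two-dimensional examples}

\begin{thm}\label{thm:2d}
There are hyperbolic groups $H_k$ of cohomological dimension $2$ with the following properties.
\begin{enumerate}
\item Each $H_k$ is compact special and is a quasiconvex subgroup of a RACG.
\item Given $d$, for all large $k$ no subgroup of index at most $d$ in $H_k$ embeds in a hyperbolic RACG.
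\item Each $H_k$ is abstractly commensurable with a hyperbolic RACG.
\end{enumerate}
\end{thm}

\begin{proof}
Let $\Theta$ be the $1$-skeleton of the dodecahedron. It has girth $5$, so $W_\Theta$ is hyperbolic. It is not a cycle, and it is not separated by a set of at most two vertices or by a path of length two. By the visual decomposition theorem of \cite{MT}, $W_\Theta$ does not split over a finite or two-ended subgroup. For a hyperbolic group that is not virtually Fuchsian, this property depends only on the boundary \cite{Bowditch}. So every finite-index subgroup of $W_\Theta$ is rigid.

Let $s,t$ be antipodal vertices of $\Theta$, which are at distance $5$, and let $D=\langle s,t\rangle$. For each other vertex $v$, let $D_v<D$ be generated by those of $s,t$ that are adjacent to $v$. Define a graph $L_1$ with vertices $(v,gD_v)$ for $g\in D$, joining $(u,gD_u)$ to $(v,gD_v)$ whenever $u$ and $v$ are adjacent. Comparing presentations shows that $W_\Theta=W_{L_1}\rtimes D$.

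The subgroup $\langle st\rangle$ acts freely on $L_1$. The quotient $\Lambda$ consists of two copies of $\Theta\setminus\{s,t\}$ glued along the neighbors of $s$ and $t$. No two of these neighbors are adjacent, so $\Lambda$ is simplicial. Thus $G_{L_1}=W_{L_1}\rtimes\langle st\rangle$ has index $2$ in $W_\Theta$.

Describe the cover $L_1\to\Lambda$ by integers $a_p$. Let $L_k$ be the cover described by the integers $ka_p$, and put $H_k=H_{L_k}$. Theorem~\ref{thm:periodic} gives (1).

The graph $L_k$ consists of $k$ copies of $L_1$. They are permuted cyclically by $z$, and $z^k$ acts on each of them as $st$. So $W_{L_k}\rtimes\langle z^k\rangle$ is isomorphic to a subgroup of index $2$ in $W_{\Theta_k}$, where $\Theta_k$ consists of $k$ copies of $\Theta$ glued along $\{s,t\}$. The graph $\Theta_k$ has girth $5$. This proves (3) and shows that the torsion-free group $H_k$ is hyperbolic of cohomological dimension $2$.

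Choosing one copy of $L_1$ embeds $G_{L_1}$ in $G_{L_k}$, with $st=z^k$. This embedding takes $H_1$ into $H_k$. Suppose that, for infinitely many $k$, a subgroup $J_k$ of index at most $d$ in $H_k$ embeds in a hyperbolic RACG. The group $H_1$ has only finitely many subgroups of index at most $d$. So along a subsequence, $J_k\cap H_1$ is a fixed rigid group $G$. Since $z\in H_k$, we have $z^{d!}\in J_k$. The fixed nontrivial element
\[(st)^{d!}=(z^{d!})^k\]
of $G$ therefore has a $k$th root in $J_k$. Applying Theorem~\ref{thm:roots} to the restrictions of the embeddings to $G$ bounds $k$. This contradiction proves (2).
\end{proof}

\end{document}
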